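# Abelian normal subgroups decide the strong verbal closedness of virtual subdirect products of cyclic and acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finitely generated group with no nontrivial finite normal subgroups that is virtually a subdirect product of cyclic and acylindrically hyperbolic groups (e.g., a virtually free, crystallographic, or virtually special group with no such normal subgroups). We give a necessary and sufficient condition for $H$ to be strongly verbally closed. Exactly eleven of the seventeen wallpaper groups satisfy it.

## 0. Introduction

Let $H$ be a subgroup of a group $G$. One says that $H$ is *verbally closed* in $G$ [MR14] if, for every coefficient-free word $w$ and every $h\in H$, solvability of $w(x_1,\dots,x_n)=h$ in $G$ implies its solvability in $H$. It is *algebraically closed* in $G$ if the same is true of all finite systems of equations with coefficients from $H$. A group is *strongly verbally closed* [Mazh18] if, in all its overgroups, the first property implies the second.

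Klyachko, Mazhuga, and Miroshnichenko [KMM18], completing [KlMa18] and [Mazh18], proved the strong verbal closedness of

- virtually free groups with no nontrivial finite normal subgroups, and
- free products of at least two nontrivial groups satisfying nontrivial laws.

Mazhuga [Mazh19] removed the laws. Bogopolski [Bog19], [Bog22] proved the strong verbal closedness of all acylindrically hyperbolic groups with no nontrivial finite normal subgroups. These generalisations add no group with an infinite abelian normal subgroup, and so they leave the hardest case of [KMM18], the infinite dihedral group, isolated. Its close relative, the Klein bottle group, is not strongly verbally closed [Kl21].

We put all these results into one criterion. Call a group *admissible* if it has no nontrivial finite normal subgroups and some subgroup of finite index is a subdirect product of finitely many groups, each infinite cyclic or acylindrically hyperbolic. The following groups are admissible, provided they have no nontrivial finite normal subgroups:

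- virtually free groups and acylindrically hyperbolic groups;
- finitely generated virtually abelian groups (this gives precisely the crystallographic groups);
- groups that virtually embed into a finite direct product of hyperbolic groups;
- groups that virtually embed into a finitely generated right-angled Artin group (see Section 5).

An admissible group $H$ has a largest abelian normal subgroup $L$. It is free abelian of finite rank, and $H$ acts on it through a finite group (Lemma 1).

**Theorem 1.** *A finitely generated admissible group $H$ is strongly verbally closed if and only if*

(a) *for each abelian normal subgroup $E$ of $H$, the centre of the centraliser $C(E)$ has a complement in $C(E)$ that is normal in $H$, and*

(b) *the $\mathbb QH$-module $\mathbb Q\otimes(L/Z(H))$ is cyclic.*

*If $L=1$, then an admissible group is strongly verbally closed even if it is not finitely generated.*

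Condition (b) says that no nontrivial irreducible rational representation of $H/C(L)$ occurs in $\mathbb Q\otimes L$ more often than in the regular representation.

Apart from the trivial, infinite cyclic, and infinite dihedral groups, which obviously satisfy (a) and (b), the groups treated in [KMM18], [Mazh19], and [Bog19] are acylindrically hyperbolic and have $L=1$. So Theorem 1 contains the results quoted above, as well as the Klein bottle example, where (a) fails. Here are some new cases.

**Corollary.**

1) *A crystallographic group whose point group is irreducible over $\mathbb Q$ (e.g., an irreducible affine Weyl group) is strongly verbally closed.*

2) *The wallpaper groups $p2$, $pg$, $cm$, $pmg$, $pgg$, $cmm$ are not strongly verbally closed, and the other eleven are.*

3) *A finitely generated subgroup of a right-angled Artin group is strongly verbally closed if and only if its centre is a direct factor.*

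We do not remove the assumption on finite normal subgroups. Without it the class would include all finite groups, for which we know no criterion.

Condition (a) originates in the centre theorem of Klyachko, Miroshnichenko, and Olshanskii [KMO23], who proved it necessary for finite groups. Denissov [Den23] obtained a version for finite normal subgroups, and Denissov and Klyachko [DK23] studied centres of finitely generated groups. Our proof that (a) is necessary borrows the fibered products and the "exclusive coordinates" of [KMO23]. Their Chevalley-type approximation lemma is replaced by graphs of large girth and chromatic number.

Separating the possible actions on $L$ by elements of a group ring is an idea of [KMM18], where it is used for sign characters. The use of test words goes back to [MR14]. Ours follow the nesting scheme of [Bog22] and rest on the description of the solutions to $x^ny^m=a^nb^m$ obtained there.

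Section 1 describes admissible groups. In Section 2, we construct test words that work in several groups at once. Sections 3 and 4 prove the two directions of Theorem 1. Section 5 contains examples and the proof of the corollary.

**Notation.** The centre of $H$ is $Z(H)$, the centraliser of $X$ in $H$ is $C(X)$, and $H^e$ is the subgroup generated by all $e$th powers. Abelian normal subgroups are written additively when regarded as modules, and $V^N$ is the set of vectors of $V$ fixed by $N$. A *cocycle* is a map $c$ with $c(xy)=c(x)+xc(y)$.

## 1. Auxiliary lemmata

Acylindrical hyperbolicity passes to subgroups of finite index and to the quotient by the maximal finite normal subgroup, which always exists [DGO17], [MO15].

Let $B$ be acylindrically hyperbolic with no nontrivial finite normal subgroups. Fix a non-elementary acylindrical action of $B$ on a hyperbolic Cayley graph [Osi16]. A loxodromic element $a$ is *special* if the maximal virtually cyclic subgroup containing it is $\langle a\rangle$. The centraliser of each nonzero power of such an element is $\langle a\rangle$. Two elements are *commensurable* if they have conjugate nonzero powers; for special elements this means conjugacy up to inversion. We use four known facts.

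- **F1** ([Osi16], Section 7; [Hul16], Lemma 5.6). Each nontrivial normal subgroup of $B$ contains a nonabelian free subgroup and two non-commensurable special elements.
- **F2** ([AMS16], Section 5). If $a$ is special and $b\notin\langle a\rangle$, then $a^nb$ is special for all large $n$.
- **F3** ([DGO17], Theorem 6.8; [HO13], Theorem 4.2). If $a_1,\dots,a_r$ are pairwise non-commensurable special elements, then some homogeneous quasimorphism $q\colon B\to\mathbb R$ satisfies $q(a_1)=1$ and $q(a_j)=0$ for $j>1$.
- **F4** ([Bog22], Section 2). If $a$ and $b$ are non-commensurable special elements, then there is $\ell>0$ such that, for all distinct positive multiples $n,m$ of $\ell$, every solution to $x^ny^m=a^nb^m$ in $B$ is conjugate to the pair $(a,b)$.

By F1, a nontrivial normal subgroup of $B$ contains two elements with trivial common centraliser. Hence two nontrivial normal subgroups never commute, and so they intersect nontrivially.

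**Lemma 1.** *An admissible group $H$ has a normal subgroup of finite index*
$$K\le A\times B_1\times\dots\times B_k\qquad(k\ge0),$$
*where $A$ is free abelian of finite rank, the $B_i$ are acylindrically hyperbolic with no nontrivial finite normal subgroups, $K$ projects onto each $B_i$, and $K\cap B_i\ne1$. The subgroup $L=C(K)$ is free abelian of finite rank, $L\cap K=A\cap K$, and $L$ contains*

1) *each normal subgroup $X$ such that $X\cap K$ lies in $A$ and is central in $X$;*

2) *each abelian normal subgroup;*

3) *each element whose centraliser has finite index.*

**Proof.** Let $K$ be the normal core of the given subdirect product, and replace the factors by the projections of $K$. Factor out the maximal finite normal subgroups of the $B_i$. This is injective on $K$, because a finite normal subgroup of $K$ has finite normal closure in $H$. Then delete, one at a time, the factors $B_i$ meeting $K$ trivially. We have $L\cap K=Z(K)=A\cap K$.

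Put $e=|H:K|$, and let $X$ be as in 1). By Schur's theorem, $[X,X]$ is finite, hence trivial. The torsion subgroup of $X$ is also finite, hence trivial, so $X$ is free abelian of finite rank. For $x\in X$ and $g\in K$, we have $(gxg^{-1})^e=x^e$, whence $gxg^{-1}=x$. Thus $X\le L$. The argument applies to $X=L$ too.

If $X$ is abelian and normal, then $X\cap K$ projects trivially to each $B_i$, so 2) follows from 1).

An element as in 3) lies in $X=C(K_1)$ for a normal subgroup $K_1\le K$ of finite index in $H$. By F1, $X\cap K\le A$. Also $X$ centralises a subgroup of finite index in the torsion-free abelian group $A\cap K$, hence all of it. So 1) applies. ∎

From now on $H$ is admissible, and $K,A,B_i,k,e,L$ are as above. Put $V=\mathbb Q\otimes L$ and $P=H/C(L)$. The group $P$ is a quotient of $H/K$.

**Lemma 2.** *There is a cocycle $c\colon H\to V$ that is the identity on $L$. If $H$ is finitely generated, then $c(H)\subseteq m^{-1}L$ for some integer $m>0$.*

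**Proof.** Compose the projection $K\to A$ with a linear projection of $\mathbb Q\otimes A$ onto $\mathbb Q\otimes(A\cap K)=V$, and average over $H/K$. We get an $H$-equivariant homomorphism $K\to V$ that is the identity on $L\cap K$. Since $H^2(H/K,V)=0$, the inflation-restriction sequence shows that it extends to a cocycle $c$. On $L$, this cocycle is a homomorphism, and so it is the identity. For $m$, take a common denominator of the values of $c$ on the generators. ∎

Let $N_0=H$, and let $N_1,\dots,N_s$ be the distinct kernels of the actions of $H$ on the nontrivial irreducible submodules of $V$. Let $V_i$ be the sum of the irreducible submodules with kernel $N_i$. Thus $V=V_0\oplus\dots\oplus V_s$ and $V_0=V^H$. Denote the projections by $p_i$, and put $L_i=L\cap V_i$ and $P_i=H/N_i$.

**Lemma 3.** *If (a) holds, then $L=\bigoplus L_i$, and there are extensions $1\to L_i\to H_i\to P_i\to1$ and epimorphisms $\pi_i\colon H\to H_i$ over $P_i$ with $\pi_i|_L=p_i$. The resulting homomorphism*
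$$H\to H/L\times H_0\times\dots\times H_s$$
*is injective. Its image consists of all tuples $(\bar x,x_0,\dots,x_s)$ such that, for each $i$, the elements $\bar x$ and $x_i$ have the same image in $P_i$.*

**Proof.** We have $N_i=C(L_i)$ and, by Lemma 1, $Z(N_i)=L^{N_i}$. So (a) gives an $H$-equivariant retraction $\tau_i\colon N_i\to L^{N_i}$. On $L$, it must coincide with $\sum_{N_j\supseteq N_i}p_j$. Downward induction on $N_i$ shows that each $p_i$ preserves $L$.

Now $p_i\tau_i\colon N_i\to L_i$ is an equivariant retraction extending $p_i$. Let $H_i$ be the quotient of $H$ by its kernel. The last two assertions follow because $L$ maps isomorphically onto $\prod L_i$. ∎

## 2. Test words in direct products

**Lemma 4.** *Let $B=B_1\times\dots\times B_k$ and $\Pi=\Pi_1\times\dots\times\Pi_k$, where $\Pi_i$ is a nontrivial normal subgroup of $B_i$. Any tuple $(b_0,\dots,b_m)$ of elements of $\Pi$ extends to a tuple $\mathbf b=(b_0,\dots,b_{m+2})$ of elements of $\Pi$ with the following property. There is a word $T(x_0,\dots,x_{m+2})$, with positive exponent sum in $x_0$, such that every solution to $T(\mathbf x)=T(\mathbf b)$ in $B$ is conjugate to $\mathbf b$ by an element of $\Pi$.*

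**Proof.** Call an element of $B$ *special* if all its components are special. Call two special elements *independent* if their components are non-commensurable in every factor. We first note:

$(*)$ If $a$ is special and $b_{(i)}\notin\langle a_{(i)}\rangle$ for each component $i$, then, for large $n$, the element $a^nb$ is special and independent of any prescribed finite set of special elements.

Indeed, it is special by F2. If a homogeneous quasimorphism $q$ of $B_i$ has $q(a_{(i)})=1$, then $q(a_{(i)}^nb_{(i)})\to\infty$, whereas $|q|$ takes equal values on commensurable special elements.

Choose a special $b_{m+1}\in\Pi$. Choose $b_{m+2}\in\Pi$ so that no component of $b_{m+2}$ or of $b_{m+2}b_j$, $j\le m$, is a power of the corresponding component of $b_{m+1}$. This is possible, since cyclic subgroups have infinite index in $\Pi_i$. By $(*)$, for suitable positive exponents, the words
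$$x_{m+1},\qquad x_{m+1}^{n}x_{m+2},\qquad x_{m+1}^{n_j}x_{m+2}x_j\quad(0\le j\le m)$$
take pairwise independent special values at $\mathbf b$. They form a basis of the free group. Denote them by $y_1,\dots,y_r$ and their values by $c_1,\dots,c_r$. It suffices to find a positive word $T$, involving every $y_j$, with the required property for the tuple $\mathbf c$.

Suppose that words $u$ and $v$ have independent special values at $\mathbf c$. By F4 and $(*)$, we can choose first $n'$ and then $n$ so that the word $u*v=u^nv^{n'}$ has two properties:

- its value at $\mathbf c$ is special and independent of any prescribed finite set of special elements;
- if its value at a tuple $\mathbf y$ is conjugate to its value at $\mathbf c$, then the pair $(u(\mathbf y),v(\mathbf y))$ is conjugate to $(u(\mathbf c),v(\mathbf c))$.

For each $i$, take a homogeneous quasimorphism $q_i$ of $B_i$ that equals $1$ on the component of $c_2$ and vanishes on the components of the other $c_j$. Let $\Delta$ bound the defects of all $q_i$. Take $N>2\Delta$ so large that $d=c_2^Nc_1$ is special and independent of all $c_j$. Then $q_i(d_{(i)})>\Delta$.

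Form the words $y_1*y_j$ for $j\ge2$ and $(y_2^Ny_1)*y_j$ for $j\ge3$, making their values pairwise independent. Call these words $u_1,\dots,u_t$, and put
$$T=(\dots((u_1*u_2)*u_3)*\dots)*u_t,$$
making each intermediate value independent of all $u_j(\mathbf c)$.

Suppose that $T(\mathbf y)=T(\mathbf c)$. Then each $u_j(\mathbf y)$ is conjugate to $u_j(\mathbf c)$. After conjugating $\mathbf y$ by some $g\in B$, we have $y_1=c_1$ and $y_2=c_2$. Fix $j\ge3$ and work in one factor $B_i$, omitting the subscript. The pairs $(c_1,y_j)$ and $(d,y_j)$ are conjugate to $(c_1,c_j)$ and $(d,c_j)$, respectively. Hence
$$y_j=c_1^\alpha c_jc_1^{-\alpha}=d^\beta c_jd^{-\beta}$$
for some integers $\alpha,\beta$, and so $d^\beta=c_1^\alpha c_j^\gamma$ for some $\gamma$. Applying $q_i$ gives $|\beta|q_i(d)\le\Delta$. Therefore $\beta=0$ and $y_j=c_j$.

Finally, $g$ commutes with the special element $T(\mathbf c)\in\Pi$. So the components of $g$ are powers of those of $T(\mathbf c)$, and $g\in\Pi$. ∎

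## 3. Conditions (a) and (b) are sufficient

Let $H$ be verbally closed in $G$, and let a finite system of equations over $H$ have a solution in $G$. Let $F$ be the free group on the unknowns and a set $S$ of additional letters. Let $\theta\colon F\to G$ map the unknowns to the solution and $S$ onto a generating set of $H$. We take $S$ finite if $H$ is finitely generated, and we may assume that $G=\theta(F)$.

The equations become words $r_1,\dots,r_m\in\ker\theta$. We need a homomorphism $F\to H$ that kills these words and agrees with $\theta$ on the letters of $S$ occurring in them. Verbal closedness says that, whenever $\theta(w)\in H$, some homomorphism $\varphi\colon F\to H$ satisfies $\varphi(w)=\theta(w)$.

Let $R$ be the intersection of the kernels of all homomorphisms $F\to H/K$. Then $F^e\le R$, and $\varphi(R)\le K$ for every $\varphi\colon F\to H$.

**Proposition 1.** *The group $H$ has a normal subgroup $J$ such that $C(J)\cap C(L)=L$ and the following holds. For any $w\in R$ with $\theta(w)\in L\cap K$ and any finite set $X\subset\theta^{-1}(H)$, there is $\varphi\colon F\to H$ such that*
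$$\varphi(w)=\theta(w)\qquad\text{and}\qquad\varphi(x)\equiv\theta(x)\pmod{C(J)}\quad\text{for all }x\in X.$$

**Proof.** Put $\Pi_i=B_i\cap[H^e,H^e]$. This is a normal subgroup of $B_i$, and it is nontrivial because $K\cap B_i$ contains a nonabelian free group. The product $\Pi=\prod\Pi_i$ is normal in $K$. Let $J$ be the intersection of its finitely many conjugates in $H$.

Each of these conjugates has centraliser $Z(K)$ in $K$. So it does not commute with $K\cap B_i$, and therefore it meets $B_i$ nontrivially. By F1, $J\cap B_i\ne1$ for all $i$. Hence $C(J)\cap K=A\cap K$, and Lemma 1 gives $C(J)\cap C(L)=L$.

By F1, there is a finite set $\mathcal A\subseteq J$ with $C(\mathcal A)\cap K=A\cap K$. Then $C(J)$ has finite index in $C(\mathcal A)$. Enlarging $\mathcal A$, we achieve $C(\mathcal A)=C(J)$.

Each element $a\in\Pi$ has a preimage $\hat a\in[R,R]$ under $\theta$. Apply Lemma 4 to the tuple consisting of $b_0=1$ and the elements $a$ and $\theta(x)a\theta(x)^{-1}$, where $a\in\mathcal A$ and $x\in X$. Substitute into $T$ the word $w$ for $x_0$, the words $\hat a$ and $x\hat ax^{-1}$ for the next variables, and $\hat b_{m+1},\hat b_{m+2}$ for the last two. The resulting word $w'$ has $\theta(w')\in H$. Take $\varphi\colon F\to H$ with $\varphi(w')=\theta(w')$, and compare components in $A\times B$.

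All substituted words other than $w$ lie in $[R,R]$, so their values have trivial $A$-components. Since the exponent sum of $x_0$ is nonzero, $\varphi(w)$ and $\theta(w)$ have equal $A$-components.

The $B$-components form a solution to the equation of Lemma 4. So $\varphi(w)$ has trivial $B$-component, that is, $\varphi(w)=\theta(w)$. Conjugating $\varphi$ by an element of $\Pi\le K$ does not change $\varphi(w)$, and after a suitable such conjugation
$$\varphi(\hat a)=a,\qquad\varphi(x)a\varphi(x)^{-1}=\theta(x)a\theta(x)^{-1}$$
for all $a\in\mathcal A$ and $x\in X$. ∎

If $L=1$, then $C(J)=1$. Taking $w=1$, and taking for $X$ the words $r_j$ and the letters of $S$ occurring in them, we solve the system. This proves the last assertion of Theorem 1.

For the rest of this section, $H$ is finitely generated and satisfies (a) and (b). The group $\Gamma=F/R$ is finite, and every homomorphism $F\to P_i$ factors through it.

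Call $\chi\colon F\to P_i$ *standard* if $\chi(z)=\theta(z)N_i$ for all $z\in S$. Call a standard $\chi$ *good* if it lifts to a homomorphism $F\to H_i$ of the form $\bar\psi\theta$, where $\bar\psi\colon G\to H_i$ satisfies $\bar\psi|_L=p_i$. For $\varphi\colon F\to H$, let $\varphi_i\colon F\to P_i$ be the induced homomorphism.

**Proposition 2.** *There is $w\in R$ with $\theta(w)\in L\cap K$ such that, for every $\varphi\colon F\to H$ with $\varphi(w)=\theta(w)$, all the homomorphisms $\varphi_i$ are good.*

**Proof.** The group $P_0$ is trivial and $H_0=L_0$. Verbal closedness gives $H\cap G^n[G,G]=H^n[H,H]$ for all $n\ge0$. Thus $H/[H,H]$ is a pure subgroup, hence a direct summand, of the finitely generated abelian group $G/[G,G]$. So $\pi_0$ extends to $G$, and $\varphi_0$ is always good.

We shall construct finitely many words $w_j\in R$ with $\theta(w_j)\in L\cap K$ and pairwise coprime positive integers $M_j$ such that, whenever some $\varphi_i$ with $i\ge1$ is not good,
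$$\pi_i\varphi(w_j)\not\equiv\pi_i\theta(w_j)\pmod{M_jL_i}\quad\text{for some }j.\tag{1}$$
This suffices: take $w=\prod w_j^{n_j}$, where $n_j$ is congruent to $1$ modulo $M_j$ and to $0$ modulo the other moduli.

*Step 1: standard homomorphisms that are not good.* By (b), there is $h\in eL$ such that $p_i(h)$ generates the module $V_i$ for every $i\ge1$. Choose $u\in R$ with $\theta(u)=h$. Consider the finite-dimensional $\mathbb Q\Gamma$-module $Y=\mathbb Q\otimes(R/[R,R])$. The image of $R\cap\ker\theta$ spans a submodule $U$. Let $y_1,\dots,y_t$ be a vector-space basis of $U$.

Let $\chi\colon F\to P_i$, $i\ge1$, be standard but not good. Being standard, it is surjective. Each lift $\psi\colon F\to H_i$ of $\chi$ induces a linear map $\psi_*\colon Y\to V_i$, equivariant for the action of $\Gamma$ on $V_i$ through $\chi$. The lifts are parametrised by the lattice $L_i^{\operatorname{rk}F}$, and $\psi_*(y)$ is an affine function of the parameter for each $y\in Y$. We claim that no lift satisfies
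$$\psi_*(u)=p_i(h),\qquad\psi_*(y_1)=\dots=\psi_*(y_t)=0.\tag{2}$$

Suppose that $\psi$ does. Then $\psi(\ker\theta)$ is a finite normal subgroup of $\psi(F)$. It centralises the torsion-free normal subgroup $\psi(F)\cap L_i$, which spans $V_i$ because it contains $p_i(h)$ and is $P_i$-invariant. Since $P_i$ acts faithfully, $\psi(\ker\theta)$ lies in $L_i$ and is trivial. Thus $\psi=\bar\psi\theta$. As $\chi$ is standard, $\bar\psi$ maps $L$ to $L_i$ equivariantly. It therefore vanishes on $L_j$ for $j\ne i$ and fixes the generator $p_i(h)$. So $\bar\psi|_L=p_i$ and $\chi$ is good, a contradiction.

By Kronecker's criterion ([Sch86], Corollary 4.1a), a rational linear system with no integer solutions has a rational linear combination with integer coefficients and a non-integer constant term. Applied to (2), it gives functionals $\lambda,\lambda_1,\dots,\lambda_t\in V_i^*$ such that
$$\lambda\bigl(\psi_*(u)-p_i(h)\bigr)+\sum_j\lambda_j\bigl(\psi_*(y_j)\bigr)\notin\mathbb Z\quad\text{for all lifts }\psi.$$

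Since $\psi_*(u)-p_i(h)\in L_i$, we may add any element of $\operatorname{Hom}(L_i,\mathbb Z)$ to $\lambda$. The module $V_i$ is a direct summand of $\mathbb QP_i$, so the right module $V_i^*$ is cyclic. Its generators form a nonempty Zariski open set, and the coset $\lambda+\operatorname{Hom}(L_i,\mathbb Z)$ is Zariski dense. We may therefore assume that $\lambda$ is a generator. Then $\lambda_j=\lambda\circ a_j$ for some $a_j\in\mathbb Q\Gamma$.

Let $\varepsilon_\chi\in\mathbb Q\Gamma$ be the sum of the primitive central idempotents of the irreducible rational representations with kernel exactly $(\ker\chi)/R$. It acts on $V_i$ as the identity. So the vector $y_\chi=\varepsilon_\chi\sum a_jy_j\in U$ satisfies
$$\lambda\bigl(\psi_*(u+y_\chi)-p_i(h)\bigr)\notin\mathbb Z\quad\text{for all lifts }\psi\text{ of }\chi.\tag{3}$$

Two different standard homomorphisms, into the same $P_i$ or into different ones, have different kernels. Indeed, the intersection of the kernel with $\langle S\rangle$ determines $N_i$; and two standard maps onto $P_i$ with equal kernels differ by an automorphism fixing a generating set. Hence $\psi_*(y_{\chi'})=0$ whenever $\psi$ lifts $\chi$ and $\chi'\ne\chi$. Thus (3) remains true for all $\chi$ simultaneously if $y_\chi$ is replaced by $y=\sum_\chi y_\chi$.

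Choose $n>0$ such that $ny$ is the image of some $r\in R\cap\ker\theta$, and put $w_1=u^nr$. Then $\theta(w_1)=h^n$. Choose $M_1>0$ so that $\lambda(M_1L_i)\subseteq n\mathbb Z$ for all the finitely many functionals $\lambda$ used. If $\varphi_i$ is standard but not good, then (3) for $\psi=\pi_i\varphi$ gives (1) with $j=1$.

*Step 2: non-standard homomorphisms.* There are finitely many triples $(i,z,g)$ with $i\ge1$, $z\in S$, $g\in P_i$, and $g\ne\theta(z)N_i$. Assign to them distinct primes $\ell\equiv1\pmod e$ that do not divide $M_1$ and are so large that $g$ and $\theta(z)$ act differently on $L_i/\ell L_i$.

Fix a triple. The operator $\theta(z)$ is diagonalisable on $L_i/\ell L_i$. So it has an eigenvector $v$, with an eigenvalue $\zeta$, such that $gv\ne\zeta v$. Choose $u'\in R$ such that $\theta(u')\in eL_i$ represents $v$. Choose integers $f_\nu\equiv e^{-1}\zeta^{-\nu}\pmod\ell$ and put
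$$w_j=\prod_{\nu=0}^{e-1}z^\nu(u')^{f_\nu}z^{-\nu},\qquad M_j=\ell.$$
For any $x\in P_i$, the operator $\sum f_\nu x^\nu$ projects $L_i/\ell L_i$ onto the $\zeta$-eigenspace of $x$. Therefore $\pi_i\theta(w_j)$ reduces to $v$ modulo $\ell$. If $\varphi_i(z)=g$, then $\pi_i\varphi(w_j)$ reduces to a vector in the $\zeta$-eigenspace of $g$, which does not contain $v$. This gives (1). ∎

**Proof of sufficiency in Theorem 1.** Apply Proposition 1 to the word $w$ of Proposition 2 and to $X=S\cup\{r_1,\dots,r_m\}$. We get $\varphi\colon F\to H$ with all $\varphi_i$ good. In particular, for $x\in X$, the elements $\varphi(x)$ and $\theta(x)$ agree modulo each $N_i$. So they agree modulo $C(J)\cap C(L)=L$.

Let $\psi_i\colon F\to H_i$ be lifts of $\varphi_i$ as in the definition of goodness. By Lemma 3, the tuple $(\varphi\bmod L,\psi_0,\dots,\psi_s)$ defines a homomorphism $\varphi'\colon F\to H$. It kills all the $r_j$, and it kills $\langle S\rangle\cap\ker\theta$. So on $\langle S\rangle$ we have $\varphi'=\alpha\theta$ for an endomorphism $\alpha$ of $H$. This endomorphism is the identity on $L$ and on $H/L$, hence an automorphism. The homomorphism $\alpha^{-1}\varphi'$ solves the system in $H$. ∎

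## 4. Conditions (a) and (b) are necessary

Here $H$ is finitely generated, admissible, and strongly verbally closed, and $c$ and $m$ are as in Lemma 2.

We use the following form of the Fox calculus. For a word $w$ and elements $(v_\nu,g_\nu)$ of a semidirect product of a module and a group,
$$w\bigl((v_1,g_1),\dots,(v_n,g_n)\bigr)=\Bigl(\sum D_\nu v_\nu,\ w(g_1,\dots,g_n)\Bigr).\tag{4}$$
The operators $D_\nu$ come from the integral group ring and depend only on $w$ and the action of the $g_\nu$. In particular, $\varepsilon(w(g_1,\dots,g_n))=\sum D_\nu\varepsilon(g_\nu)$ for any cocycle $\varepsilon$.

The next lemma is needed only because $H$ may fail to be finitely presented.

**Lemma 5.** *Let $N\supseteq L$ be a normal subgroup of finite index in $H$. There are a finitely presented group $\tilde H$ and an epimorphism $\eta\colon\tilde H\to H$ such that some normal subgroup of $\tilde H$ maps isomorphically onto $L$, and $\ker\eta\le[\tilde N,\tilde N]$, where $\tilde N=\eta^{-1}(N)$.*

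**Proof.** Write $H$ as a quotient of a free group of finite rank. Finitely many relations of $H$ force chosen preimages of a basis of $L$ to commute and to generate a normal subgroup. The preimage of $N$ in the free group has finitely generated abelianisation, so finitely many further relations give the second property. ∎

We identify $L$ with this subgroup of $\tilde H$. The overgroups $G$ below are built from $H$ and $c$. The same constructions applied to $\tilde H$ and $c\eta$ give finitely presented groups $\tilde G\supseteq\tilde H$ and homomorphisms $\tilde G\to G$ extending $\eta$.

If $H$ is algebraically closed in $G$, then $\eta$ extends to a homomorphism $\rho\colon\tilde G\to H$. To see this, solve in $H$ the finite system consisting of the relations of $\tilde G$ and of the equations saying that the generators of $\tilde H$ equal their $\eta$-images.

**Proposition 3.** *Condition (b) holds.*

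**Proof.** Suppose not. Then a nontrivial irreducible module $W$ occurs in $V$ more often than in $\mathbb QP$. Let $V_W$ be its isotypic component in $V$. Take a prime $p$ not dividing $m|P|$. The subscript $(p)$ denotes localisation at $p$, so $c(H)\subseteq L_{(p)}$.

Embed $H$ into $V\rtimes(H/L)$ by $x\mapsto(c(x),xL)$. Let $\mathcal M$ be the finite set of $P$-invariant lattices $M$ such that
$$L\subseteq M\subseteq p^{-1}L\qquad\text{and}\qquad M\cap V_W\not\subseteq L.$$
Put $H_M=MH$, and embed $H$ diagonally into $G=\prod_{M\in\mathcal M}H_M$.

*The subgroup $H$ is verbally closed in $G$.* Let $w=h$ be solvable in $G$. Put $L'=L_{(p)}\cap\mathbb QP\,c(h)$. By Maschke's averaging, $L_{(p)}=L'\oplus L''$ for an invariant $L''$. Since $\mathbb QP\,c(h)$ is cyclic, $L''\cap V_W\ne0$. Therefore $M=(L'\oplus p^{-1}L'')\cap p^{-1}L$ belongs to $\mathcal M$.

Take a solution $(v_\nu,g_\nu L)$ in $H_M$, where $g_\nu\in H$ and $v_\nu\in c(g_\nu)+M$. By (4), $\sum D_\nu v_\nu=c(h)$. Put
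$$\delta=c(h)-\sum D_\nu c(g_\nu)\in\sum D_\nu M.$$
Then $p\delta\in\sum D_\nu L$. On the other hand, the equivariant projection along $L''$ fixes $c(h)$ and sends all $v_\nu$ into $L'$. Hence $c(h)$, and with it $\delta$, lies in $\sum D_\nu L_{(p)}$.

The two inclusions give $\delta=\sum D_\nu l_\nu$ for some $l_\nu\in L$. So the elements $l_\nu g_\nu$ form a solution in $H$.

*A contradiction.* We obtain $\rho\colon\prod\tilde H_M\to H$ extending $\eta$. The images $X_M$ of the factors commute pairwise and generate $H$. The copy of $M$ in $\tilde H_M$ maps onto an abelian normal subgroup of $H$, hence into $L$. This defines equivariant linear maps $\rho_M\colon V\to V$ whose sum is the identity.

The group $X_{M'}$ acts trivially on $\rho_M(V)$ if $M'\ne M$. If two of the maps $\rho_M$ were nonzero on $V_W$, then every $X_{M'}$ would act trivially on $W$, which is impossible. So one of them is the identity on $V_W$. Then $M\cap V_W=\rho_M(M\cap V_W)\subseteq L$, contrary to the definition of $\mathcal M$. ∎

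**Proposition 4.** *Condition (a) holds.*

**Proof.** Let $E$ be an abelian normal subgroup, $N=C(E)$, and $Z=Z(N)$. By Lemma 1, $N$ has finite index and $E\le Z=L^N$. Hence $C(Z)=N$, and $Z$ is pure in $L$. We must find an $H$-equivariant retraction $N\to Z$.

Compose $c$ with the equivariant projection $V\to V^N$. After increasing $m$, we get a cocycle $c'\colon H\to m^{-1}Z$ that is the identity on $Z$. It induces a cocycle $\varepsilon\colon H/Z\to\bar Z=m^{-1}Z/Z$. The map $x\mapsto(c'(x),xZ)$ identifies $H$ with
$$\{(v,x)\in m^{-1}Z\rtimes(H/Z)\mid v+Z=\varepsilon(x)\}.\tag{5}$$

By Erdős's theorem [Erd59], there is a finite connected graph of girth greater than $k+|P|+1$ and chromatic number greater than $m^{\operatorname{rk}Z}$. Orient its edges, and denote their set by $\mathcal E$. A *tension* is a function on $\mathcal E$, with values in an abelian group, of the form $j\mapsto f(\text{end of }j)-f(\text{origin of }j)$. Any $k+|P|+1$ or fewer edges form a forest, so any function on them extends to a tension.

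Let $Q$ be the group of tuples $(x_j)\in(H/Z)^{\mathcal E}$ whose entries have the same image in $H/N$. It acts on $m^{-1}Z$. Put
$$G=\{(v,(x_j))\in m^{-1}Z\rtimes Q\mid j\mapsto(v+Z)-\varepsilon(x_j)\text{ is a tension}\}.$$
This is a subgroup, being the preimage of a submodule under a cocycle. It contains $H$ diagonally.

*The subgroup $H$ is verbally closed in $G$.* Let $(v_\nu,(x_{\nu j}))$, $\nu=1,\dots,n$, be a solution to $w=h$. The operators $D_\nu$ of (4) are the same for all $j$. Write $D(v_1,\dots,v_n)=\sum D_\nu v_\nu$, and put
$$\delta_j=\bigl((v_\nu+Z)-\varepsilon(x_{\nu j})\bigr)_\nu\in\bar Z^n.$$
By (4), $\delta_j$ lies in the kernel $\Theta$ of $D\colon\bar Z^n\to\bar Z$. Since the graph is connected, the tension $j\mapsto\delta_j$ comes from a $\Theta$-valued function $f$ on the vertices.

Define a homomorphism $\kappa\colon\Theta\to Z/D(Z^n)$ by lifting an element to $(m^{-1}Z)^n$ and applying $D$. Its image is killed by $m$, so it has at most $m^{\operatorname{rk}Z}$ elements. Colour the vertices by $\kappa f$. Some edge $j$ has ends of the same colour, that is, $\kappa(\delta_j)=0$.

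Thus $\delta_j$ has a lift $(d_\nu)\in(m^{-1}Z)^n$ with $\sum D_\nu d_\nu=0$. By (4) and (5), the elements $(v_\nu-d_\nu,x_{\nu j})$ lie in $H$ and solve the equation.

*Few edges matter.* We obtain $\rho\colon\tilde G\to H$ extending $\eta$. (The group $\tilde G$ is finitely presented, since it has finite index in $m^{-1}Z\rtimes\tilde Q$, and $\tilde Q$ has finite index in $(\tilde H/Z)^{\mathcal E}$.)

Put $\bar N=\tilde N/Z$. The restriction of $\varepsilon$ to $\bar N$ is a homomorphism. Let $\Omega$ be its kernel, and let $\Omega_j\trianglelefteq\tilde G$ be the copy of $\Omega$ in the coordinate $j$. The subgroup
$$G_N=\tilde G\cap(m^{-1}Z\times\bar N^{\mathcal E})$$
centralises $Z$, so $\rho(G_N)\le N$. The groups $X_j=\rho(\Omega_j)\le N$ are normal in $H$ and commute pairwise. Call $j$ *essential* if $X_j\not\le Z$. We claim that at most $k+|P|$ edges are essential.

By F1, for each $i$, at most one of the groups $X_j\cap K$ projects nontrivially to $B_i$. This accounts for at most $k$ edges. Any other essential edge $j$ has $X_j\cap K\le A$, and then $X_j\cap L\not\le Z$. Indeed, if $X_j$ centralises $L$, then $X_j\le L$ by Lemma 1. Otherwise $[X_j,L]$ is a nontrivial subgroup of $X_j\cap L$ with no nonzero $X_j$-fixed vectors, by Maschke's theorem.

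Suppose that there are $|P|+1$ edges of this second kind. For each such $j$, choose $n_j\in\tilde N$ acting nontrivially on $X_j\cap L$. Choose an integer tension $t$ equal to $1$ on $j$ and to $0$ on the other $|P|$ edges, and put
$$g_j=\bigl(0,((n_jZ)^{t(j')})_{j'\in\mathcal E}\bigr)\in G_N.$$
This element acts on $\Omega_j$ as $n_j$ does, and it centralises $\Omega_{j'}$ for the other $|P|$ edges $j'$. So $\rho(g_j)$ acts nontrivially on $X_j\cap L$ and trivially on these groups $X_{j'}\cap L$. The $|P|+1$ elements $\rho(g_j)$ thus have distinct images in $P$. This contradiction proves the claim.

*The retraction.* Choose an integer tension $t$ equal to $1$ on all essential edges. For $x\in\tilde N$, put
$$\sigma(x)=\bigl(c'\eta(x),\,((xZ)^{1-t(j)})_{j\in\mathcal E}\bigr)\in G_N.$$
The map $\sigma$ commutes with conjugation by $\tilde H$ and is the identity on $Z$.

We show that $\rho\sigma(x)\in Z$. The element $\sigma(x)$ has trivial coordinates at the essential edges, and the other groups $X_j$ are central in $N$. So $\rho\sigma(x)$ centralises $\rho(Z\times\prod\Omega_j)$, which has finite index in $H$. By Lemma 1, $\rho\sigma(x)\in L$. A positive power of $\sigma(x)$ lies in the product of $Z$ and the inessential $\Omega_j$, and $\rho$ maps this product into $Z$. Since $Z$ is pure in $L$, we get $\rho\sigma(x)\in Z$.

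Finally, $\rho\sigma$ is a homomorphism. For inessential $j$, the map $\rho$ kills the copy of $[\Omega,\bar N]$ in $\Omega_j$, because $X_j$ is central in $N$. By Schur's theorem, $[\Omega,\bar N]$ has finite index in $[\bar N,\bar N]\le\Omega$. As $X_j\le Z$ is torsion-free, $\rho$ kills the copy of $[\bar N,\bar N]$ too. The element $\sigma(x)\sigma(y)\sigma(xy)^{-1}$ lies in the product of these copies, so it is killed by $\rho$.

The homomorphism $\rho\sigma\colon\tilde N\to Z$ kills $\ker\eta\le[\tilde N,\tilde N]$. It therefore induces the required equivariant retraction $N\to Z$. ∎

This completes the proof of Theorem 1.

## 5. Examples

**Irreducible point groups.** In a crystallographic group, $L$ is the lattice of translations and $C(L)=L$. Suppose that $V$ is irreducible. Then (b) holds. Every nontrivial abelian normal subgroup has finite index in $L$, so its centraliser is the abelian group $L$. The centre of $H$ is trivial unless $H\cong\mathbb Z$. So (a) holds too, which proves part 1) of the corollary.

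**Wallpaper groups.** Eight of them contain a rotation of order $3$ or $4$, and part 1) applies. Conditions (a) and (b) are immediate for
$$p1=\mathbb Z^2,\qquad pm=\mathbb Z\times D_\infty,\qquad pmm=D_\infty\times D_\infty.$$

Each of $pg$, $cm$, $pmg$, $pgg$, $cmm$ contains a glide reflection $g$ such that $g^2$ generates the group $E$ of translations parallel to its axis. The subgroup $E$ is normal, and it is the centre of $C(E)=\langle L,g\rangle$. A retraction of $C(E)$ onto $E$ would send $g$ to a square root of a generator of $E$. So (a) fails.

The remaining group $p2=\mathbb Z^2\rtimes\{\pm1\}$ satisfies (a) but not (b), since the sign representation occurs twice. This proves part 2).

For $p2$, the overgroup can be made explicit:
$$G=\bigl((\tfrac13\mathbb Z\oplus\mathbb Z)\rtimes\{\pm1\}\bigr)\times\bigl((\mathbb Z\oplus\tfrac13\mathbb Z)\rtimes\{\pm1\}\bigr),$$
with $p2$ embedded diagonally. A primitive vector of $\mathbb Z^2$ is independent modulo $3$ of at least one coordinate vector, and that coordinate axis can serve as $L''$ in the proof of Proposition 3. So $p2$ is verbally closed in $G$ but is not a retract. More generally, by Theorem 1, the group $\mathbb Z^n\rtimes\{\pm1\}$ with $n\ge1$ is strongly verbally closed only in the dihedral case $n=1$.

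**Subgroups of right-angled Artin groups.** Let $H$ be a subgroup of a right-angled Artin group on a finite graph. Then $H$ is a subdirect product of finitely many cyclic and acylindrically hyperbolic groups, by induction on the number of vertices. If the graph is a join, project to the two factors. If $H$ lies in a proper parabolic subgroup, pass to a smaller graph. Otherwise, $H$ is cyclic or acylindrically hyperbolic by Theorem 2.12 of [MO15].

Being torsion-free, $H$ is admissible. Roots in right-angled Artin groups are unique, so an element centralising a subgroup of finite index in $H$ is central. Thus $L=Z(H)$. Condition (b) is vacuous, and (a) says that $Z(H)$ is a direct factor. This proves part 3).
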